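\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{algorithm}[proposition]{Algorithm}

\newcommand{\I}{{\mathbf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BS}{{\mathbb S}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{On collinear vertices and the strong rigidity\\ of Poisson hyperplane intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Klatt and Last proved that the hyperplanes of a stationary Poisson hyperplane
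process which hit a compact set can be recovered from the intersection points in
an exterior stopping set whose radius has an exponential tail. We give a short
proof of this theorem, in every dimension $d\ge 2$ and for every non-degenerate
directional distribution. It rests on the observation that, almost surely, any
three collinear intersection points lie on a line common to $d-1$ of the
hyperplanes. Apart from the Mecke equation, the argument needs only linear algebra
and a bound on the probability that a Poisson variable is at most two.
\end{abstract}

\noindent
{\em Keywords:} strong rigidity, Poisson hyperplanes, intersection process, stopping set

\section{Introduction}\label{sintro}

Consider a stationary random measure on $\R^d$ and the variance of its mass in a
large ball, divided by the volume of the ball. The measure is called
{\em hyperuniform} if this ratio tends to zero and {\em hyperfluctuating} if it
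tends to infinity \cite{TS03,T18}. A point process is called {\em number rigid} if
its restriction to the complement of any bounded Borel set almost surely
determines how many points the set contains \cite{GP17}. In dimensions one and
two, hyperuniformity and a sufficiently fast decay of correlations imply number
rigidity \cite{GL17}. Spectral criteria for rigidity are developed in \cite{LR24}.

Klatt and Last \cite{KL22} showed that rigidity does not imply hyperuniformity.
Their example is the vertex process of a Poisson hyperplane tessellation in
dimension $d\ge2$, which was known to be hyperfluctuating \cite{HSS06,LPST14}.
Their main theorem says that all hyperplanes hitting a compact set $K$ are
determined by the vertices in a stopping set outside $K$, whose radius has an
exponential tail. A rigid non-hyperuniform process on the line appears in
\cite{LR20}, and Bj\"orklund \cite{B26} has recently shown that such processes
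are generic in the sense of Baire category.

In this note we give a simpler proof of the theorem of Klatt and Last. Their
proof, the only one known to us, has three geometric parts. A descending induction
over intersections of hyperplanes shows that $2d-1$ coplanar vertices in general
position span a hyperplane of the process. An integral-geometric argument inside a
hyperplane shows that suitable vertices are in general position. Finally, $K$ is
enclosed in $2d-1$ polytopes of controlled size, which certify that no hyperplane
has been overlooked.

We avoid all three by recognizing lines first. Three collinear vertices almost
surely lie on $d-1$ common hyperplanes, and the proof of this takes a few lines
(Proposition \ref{pthree}). A hyperplane is then recognized from $d-1$ such lines
through one vertex. Lines that span it are supplied by three hyperplanes from each
of $d$ fixed families, for reasons of linear algebra alone. The same construction
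also recognizes these auxiliary hyperplanes, so one can simply stop when three
from each family have been seen (Proposition \ref{pfull}).

Several ideas are taken from \cite{KL22}: scanning a growing region outside $K$
until enough hyperplanes have been recognized, excluding accidental incidences by
the Mecke equation, and sorting hyperplanes by small neighborhoods of linearly
independent directions. The last of these is credited there to Schneider
\cite{S19}. For $d=2$ our test for hyperplanes coincides with
\cite[Proposition 3.1]{KL22}. No result of \cite{KL22} is used in the proofs.

\section{Poisson hyperplanes and their vertices}\label{shyper}

We fix $d\ge 2$ and write $[d]:=\{1,\ldots,d\}$. For $u$ in the unit sphere
$\BS^{d-1}$ and $s\in\R$ put $H_{u,s}:=\{x\in\R^d:\langle x,u\rangle=s\}$. The set
of hyperplanes hitting $K\subset\R^d$ is denoted by $[K]$. Let $\eta$ be a Poisson
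process of hyperplanes with intensity measure
\begin{align}\label{elambda}
\lambda=\gamma\int_{\BS^{d-1}}\int_\R\I\{H_{u,s}\in\cdot\}\,ds\,\BQ(du),
\end{align}
where $\gamma>0$ and $\BQ$ is an even probability measure on $\BS^{d-1}$ whose
support spans $\R^d$; see \cite[Section 4.4]{SW08}. Since $\lambda$ is diffuse and
locally finite, we regard $\eta$ as a random set of hyperplanes, only finitely
many of which hit any bounded set.

A {\em vertex} of a set $\mu$ of hyperplanes is a point $x$ such that
$\{x\}=H_1\cap\cdots\cap H_d$ for some $H_1,\ldots,H_d\in\mu$. The
{\em intersection point process} $\Phi$ is the set of vertices of $\eta$, which we
identify with its counting measure. For $m\in[d]$ the {\em intersection measure}
of order $m$ is
\begin{align*}
\Phi_m(B):=\sum_{\{H_1,\ldots,H_m\}}\mathcal{H}^{d-m}(B\cap H_1\cap\cdots\cap H_m),
\end{align*}
where $B\subset\R^d$ is a Borel set, the sum runs over the $m$-element subsets of
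$\eta$, and $\mathcal{H}^{d-m}$ is Hausdorff measure.

Our only probabilistic tool is the Mecke equation \cite[Theorem 4.1]{LP17}: for
measurable $h\ge0$,
\begin{align}\label{emecke}
\BE\sum_{H\in\eta}h(H,\eta\setminus\{H\})=\BE\int h(H,\eta)\,\lambda(dH).
\end{align}
We use it once. For a locally finite set $\mu$ of hyperplanes, let $C(\mu)$ be the
countable set consisting of
\begin{itemize}
\item[(a)] the point nearest to the origin in each non-empty intersection of
finitely many hyperplanes of $\mu$;
\item[(b)] each point that is the only common point of a hyperplane of $\mu$ and a
line through two vertices of $\mu$.
\end{itemize}

\begin{lemma}\label{lmecke}
Almost surely, no $H\in\eta$ contains a point of $C(\eta\setminus\{H\})$.
\end{lemma}
\begin{proof}
By \eqref{elambda}, the hyperplanes through a given point form a $\lambda$-null
set. Hence so do the hyperplanes hitting a given countable set. By \eqref{emecke},
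the expected number of exceptional $H\in\eta$ is $\BE\,\lambda([C(\eta)])=0$.
\end{proof}

Let $\Omega_0$ be the event in Lemma \ref{lmecke}. On $\Omega_0$ we have the
familiar general position property:
\begin{align}\label{egen}
\text{hyperplanes of $\eta$ through a common point have independent normals.}
\end{align}
Indeed, if finitely many of them had linearly dependent normals, then one would
contain the intersection of the others, and with it a point of type (a). In
particular, every vertex lies on exactly $d$ hyperplanes of $\eta$ and every other
point on fewer.

\section{Reconstruction from collinear triples}\label{srec}

The arguments in this section are deterministic. We start with the key
observation.

\begin{proposition}\label{pthree}
On $\Omega_0$, let $x,y,z$ be distinct points of $\Phi$ on a line $L$. Then at most
one of the $d$ hyperplanes of $\eta$ through $x$ fails to contain $L$.
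\end{proposition}
\begin{proof}
Suppose that two of them, $H$ and $H'$, meet $L$ only in $x$. Since $H$ misses $y$
and $z$, these two points are vertices of $\eta\setminus\{H\}$. So
$H'\cap L=\{x\}$ shows that $x$ is a point of type (b) in
$C(\eta\setminus\{H\})$. As $x\in H$, this is impossible on $\Omega_0$.
\end{proof}

For a finite set $\varphi\subset\R^d$, let $\xi(\varphi)$ be the set of hyperplanes
that are the affine hull of $d-1$ lines, where the lines pass through a common
point of $\varphi$ and each contains at least three points of $\varphi$. The map
$\xi$ is increasing. It is also measurable, since it is found by testing finitely
many tuples of points for Borel conditions. On $\Omega_0$ it makes no mistakes:
\begin{align}\label{esound}
\xi(\varphi)\subset\eta\quad\text{for all finite }\varphi\subset\Phi.
\end{align}
To see this, consider the $d$ hyperplanes of $\eta$ through the common point. By
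Proposition \ref{pthree}, each of the $d-1$ lines rules out at most one of them.
So one of them contains all the lines, and is therefore their affine hull.

To find the hyperplanes of $\eta$ we need to cut them transversally. Choose
linearly independent $e_1,\ldots,e_d$ in the support of $\BQ$. As all norms on
$\R^d$ are equivalent, there is an $\eps\in(0,1)$ such that
\begin{align}\label{enorm}
\max_{j\in[d]}|\langle x,e_j\rangle|\ge 4d\eps\|x\|,\quad x\in\R^d.
\end{align}
The caps $U_j:=\{v\in\BS^{d-1}:\|v-e_j\|\le\eps\}$ satisfy $\BQ(U_j)>0$.

\begin{lemma}\label{lexchange}
For each $u\in\BS^{d-1}$ there is an $i\in[d]$ with the following property. If
$u_i=u$ and $u_j\in U_j$ for $j\ne i$, then
\begin{align*}
\max_{j\in[d]}|\langle x,u_j\rangle|\ge\eps\|x\|,\quad x\in\R^d.
\end{align*}
In particular, $u_1,\ldots,u_d$ are linearly independent.
\end{lemma}
\begin{proof}
Write $u=\sum_j b_je_j$ and choose $i$ with $|b_i|$ maximal, so that
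$|b_i|\ge1/d$. Put $M:=\max_j|\langle x,u_j\rangle|+\eps\|x\|$. Then
$|\langle x,e_j\rangle|\le M$ for $j\ne i$, and solving for $e_i$ gives
$|\langle x,e_i\rangle|\le dM+(d-1)M\le 2dM$. By \eqref{enorm},
$M\ge2\eps\|x\|$, as claimed.
\end{proof}

Now let $K\subset\R^d$ be compact, and fix $r>0$ such that $\|x\|<r$ on $K$. For
$n\in\N$ and $j\in[d]$ define a shell and a family of hyperplanes by
\begin{align*}
W_n&:=\{x\in\R^d:r<\|x\|<(r+n)/\eps\},\\
A_j(n)&:=\{H_{u,s}:u\in U_j,\ r<s<r+n\}.
\end{align*}
A set of hyperplanes is called {\em $n$-full} if it has at least three members in
each of $A_1(n),\ldots,A_d(n)$.

\begin{algorithm}\label{alg}
For $n=1,2,\ldots$ compute $\xi(\Phi\cap W_n)$. Stop at the first $n$ for which
this set is $n$-full, and return those of its members that hit $K$. We write $N$
for this $n$, with $N:=\infty$ if there is none.
\end{algorithm}

\begin{proposition}\label{pfull}
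On $\Omega_0$, if $\eta$ is $n$-full, then $\xi(\Phi\cap W_n)$ contains every
$H_{u,s}\in\eta$ with $|s|<r+n$. Consequently, on $\Omega_0$,
\begin{align}\label{eN}
N=\inf\{n\in\N:\text{$\eta$ is $n$-full}\},
\end{align}
and if $N<\infty$, then the algorithm returns $\eta\cap[K]$.
\end{proposition}
\begin{proof}
Let $H=H_{u,s}\in\eta$ with $|s|<r+n$. Take $i$ from Lemma \ref{lexchange} and put
$J:=[d]\setminus\{i\}$. For each $j\in J$ choose distinct
$H_j,H_j',H_j''\in\eta\cap A_j(n)$.

Intersect $H$ with any one hyperplane from each of these $d-1$ triples. By
Lemma \ref{lexchange}, the $d$ normals are linearly independent and the resulting
vertex $x$ satisfies $\eps\|x\|<r+n$. Also $\|x\|>r$, because $x$ lies on a member
of some $A_j(n)$. Thus all these vertices belong to $\Phi\cap W_n$.

Consider the $d-1$ lines
\begin{align*}
L_k:=H\cap\bigcap_{j\in J\setminus\{k\}}H_j,\quad k\in J.
\end{align*}
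They pass through the vertex $H\cap\bigcap_{j\in J}H_j$. They span $H$, being
$d-1$ of the axes of the affine coordinate system with coordinate hyperplanes $H$
and $H_j$, $j\in J$. The line $L_k$ meets $H_k$, $H_k'$ and $H_k''$ in points of
$\Phi\cap W_n$. These three points are distinct, since by \eqref{egen} no point
lies on $d+1$ hyperplanes of $\eta$. Hence $H\in\xi(\Phi\cap W_n)$.

This applies to all hyperplanes of $\eta$ in $A_1(n),\ldots,A_d(n)$. Together with
\eqref{esound}, it shows that $\xi(\Phi\cap W_n)$ is $n$-full if and only if
$\eta$ is, which gives \eqref{eN}. It also applies to all hyperplanes in
$\eta\cap[K]$, which with \eqref{esound} gives the last assertion.
\end{proof}

\section{Strong rigidity}\label{srigid}

We use the definitions of \cite{KL22}. Write $\Psi_F$ for the restriction of a
random measure $\Psi$ to a Borel set $F$. A random non-empty closed set $Z$ is a
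{\em $\Psi$-stopping set} if $\{Z\subset F\}\in\sigma(\Psi_F)$ for all closed
$F\subset\R^d$. A random object is {\em almost surely determined} by $\Psi_Z$ if it
almost surely equals a measurable function of $\Psi_Z$. Finally,
$R(F):=\sup\{\|x\|:x\in F\}$.

The following is the main result of Klatt and Last \cite[Theorem 4.1]{KL22}. They
state it for convex $K$, but convexity plays no role.

\begin{theorem}\label{tmain}
For each compact $K\subset\R^d$ there is a $\Phi$-stopping set $Z\subset K^c$ such
that $\eta\cap[K]$ is almost surely determined by $\Phi\cap Z$ and, for some
$c_1,c_2>0$,
\begin{align}\label{eexp}
\BP(R(Z)>s)\le c_1e^{-c_2s},\quad s\ge1.
\end{align}
\end{theorem}
\begin{proof}
Let $Z$ be the closure of $W_N$, where $W_\infty:=\{x:\|x\|>r\}$. Then
$Z\subset K^c$. The shells increase with $n$, so
$\{N\le n\}\in\sigma(\Phi_{W_n})$. Let $F$ be closed. If $W_\infty\subset F$, then
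$Z\subset F$ always holds. Otherwise
\begin{align*}
\{Z\subset F\}=\bigcup_{n\in\N:\,W_n\subset F}\{N\le n\}\in\sigma(\Phi_F).
\end{align*}
So $Z$ is a $\Phi$-stopping set.

Put $a:=\gamma\min_j\BQ(U_j)>0$. The number $X_j:=|\eta\cap A_j(n)|$ is Poisson
distributed with mean $2\gamma\BQ(U_j)n\ge2an$. By \eqref{eN} and Markov's
inequality,
\begin{align*}
\BP(N>n)\le\sum_{j=1}^d\BP(X_j\le2)\le\sum_{j=1}^d4\,\BE\,2^{-X_j}\le4de^{-an}.
\end{align*}
Hence $\BP(N>t)\le4de^{-a(t-1)}$ for all real $t$. As $R(Z)=(r+N)/\eps$, we obtain
\eqref{eexp} with $c_1=4de^{a(r+1)}$ and $c_2=a\eps$.

In particular $N<\infty$ almost surely. By Proposition \ref{pfull} and
\eqref{esound}, almost surely
\begin{align*}
\eta\cap[K]\subset\xi(\Phi\cap W_N)\subset\xi(\Phi\cap Z)\subset\eta,
\end{align*}
and therefore $\eta\cap[K]=\xi(\Phi\cap Z)\cap[K]$.
\end{proof}

\begin{remark}
No faster than exponential decay is possible if $\lambda([K])>0$. Let $Z$ be any
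$\Phi$-stopping set such that $\Phi\cap Z$ almost surely determines $\eta\cap[K]$,
and let $B_s\supset K$ be the closed ball of radius $s$ about the origin. The event
$G:=\{\Phi\cap B_s=\emptyset\}$ is an atom of $\sigma(\Phi_{B_s})$, so
$\{Z\subset B_s\}$ either contains $G$ or is disjoint from it. In the first case
$\eta\cap[K]$ would be almost surely constant on $G$. But $G$ occurs if no
hyperplane hits $B_s$, and also if exactly one does and this one hits $K$. Both
events have positive probability. Hence
$\BP(R(Z)>s)\ge\BP(G)\ge e^{-2\gamma s}$.
\end{remark}

As in \cite[Theorem 4.3]{KL22}, the result carries over to all intersection
measures, because the vertices can be read off locally from $\Phi_m$. We include
the measurability details.

\begin{theorem}\label{tm}
For each $m\in[d]$ and each bounded Borel set $B\subset\R^d$ there is a
$\Phi_m$-stopping set $Z\subset B^c$ which satisfies \eqref{eexp} for some
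$c_1,c_2>0$ and is such that $(\Phi_m)_Z$ almost surely determines $(\Phi_m)_B$.
\end{theorem}
\begin{proof}
Take a compact $K\supset B$. Let $B(x,\rho)$ be the open ball with center $x$ and
radius $\rho$, and let $\kappa$ be the volume of the unit ball in $\R^{d-m}$ (so
$\kappa=1$ if $m=d$). On $\Omega_0$, for non-empty compact $D\subset W_n$,
\begin{align}\label{edensity}
\Phi\cap D\ne\emptyset\iff
\limsup_{k\to\infty}\,\sup_{x\in D}\,k^{d-m}\Phi_m(B(x,1/k))\ge\binom{d}{m}\kappa.
\end{align}
Indeed, a vertex lies on $\binom dm$ of the $(d-m)$-flats that make up $\Phi_m$. If
$D$ contains no vertex, then by \eqref{egen} each point of $D$ has a neighborhood
that meets at most $d-1$ hyperplanes of $\eta$. By compactness the same is true of
all balls $B(x,1/k)$, $x\in D$, once $k$ is large. The upper limit is then at most
$\binom{d-1}{m}\kappa<\binom dm\kappa$.

For large $k$ the balls in \eqref{edensity} lie in $W_n$, and by lower
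semicontinuity the supremum may be taken over a countable dense subset of $D$. The
events $\{\Phi\cap D\ne\emptyset\}$ generate $\sigma(\Phi_{W_n})$. So, on
$\Omega_0$, the set $\Phi\cap W_n$ is measurable with respect to
$(\Phi_m)_{W_n}$. By the Doob--Dynkin lemma it equals $g_n((\Phi_m)_{W_n})$ there,
for a measurable map $g_n$ into the finite subsets of $W_n$.

Run Algorithm \ref{alg} with $g_n((\Phi_m)_{W_n})$ in place of $\Phi\cap W_n$. Let
$N'$ be the stage at which it stops, and let $Z$ be the closure of $W_{N'}$. Then
$N'=N$ on $\Omega_0$ and $\{N'\le n\}\in\sigma((\Phi_m)_{W_n})$. As in the proof of
Theorem \ref{tmain}, $Z$ is a $\Phi_m$-stopping set satisfying \eqref{eexp}. The
algorithm inspects nothing outside $Z$, so it makes the same steps on the input
$(\Phi_m)_Z$. It almost surely returns $\eta\cap[K]$, which determines
$(\Phi_m)_B$.
\end{proof}

\section{Concluding remarks}

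The Poisson assumption entered only in Lemma \ref{lmecke} and in the tail bound
for $N$. Klatt and Last \cite[Section 6]{KL22} suggested that rigidity might extend
to mixing hyperplane processes with absolutely continuous factorial moment
measures. The proof above gives a statement of this kind. Let $\eta$ be a simple,
stationary and ergodic hyperplane process with intensity measure \eqref{elambda},
and assume that its $k$-th factorial moment measure is absolutely continuous with
respect to $\lambda^k$ for every $k$.

A failure of Lemma \ref{lmecke} would give distinct $H_1,\ldots,H_k\in\eta$ such
that $H_k$ hits $C(\{H_1,\ldots,H_{k-1}\})$. By Fubini's theorem such tuples form a
$\lambda^k$-null set, so the lemma remains true. The hyperplanes with a normal in
$U_j$ cross the line $\R e_j$ in a stationary point process. By ergodicity of
$\eta$ this process is almost surely non-empty, and hence unbounded in both
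directions. Since $\langle u,e_j\rangle\ge1/2$ for $u\in U_j$, it follows that
$\eta$ is almost surely $n$-full for large $n$. Theorems \ref{tmain} and \ref{tm}
therefore hold for these processes, with \eqref{eexp} replaced by
$\BP(R(Z)<\infty)=1$.

\end{document}
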